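\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tw}{tw}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Simple Anosov representations and the Toledo invariant]{Simple Anosov representations, twisting, and the Toledo invariant}
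\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $n\ge 2$, every Toledo invariant allowed by the Milnor--Wood inequality is attained by an open set of representations of a closed surface group into $\Sp(2n,\R)$ that are uniformly hyperbolic along all simple geodesics. Only $n+1$ of these values occur for representations that are uniformly hyperbolic along all geodesics. Thus the symplectic version of a question of Bowditch has a negative answer.

We also show that, for large $n$, the simple geodesics can be replaced by any proper subflow of the geodesic flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much of the topology of a flat symplectic bundle over a surface is controlled by hyperbolicity of its holonomy along simple curves.

Let $S$ be a closed oriented hyperbolic surface of genus $g\ge2$, with fundamental group $\Gamma$. A representation $\rho:\Gamma\to\Sp(2n,\R)$ defines a flat symplectic vector bundle over $S$. This bundle is classified topologically by its first Chern number $\tau(\rho)$, the \emph{Toledo invariant}, which satisfies the Milnor--Wood inequality $|\tau(\rho)|\le n(g-1)$ (see \cite{Tur}, \cite{BILW}).

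The representation is \emph{Anosov} if parallel transport along geodesics is uniformly hyperbolic \cite{Lab}, \cite{GuW}. Unless we say otherwise, the term therefore refers to the stabilizer of a Lagrangian subspace. The Anosov condition strongly restricts $\tau$. When $n=1$ it says that $\rho$ is Fuchsian, which is equivalent to $|\tau|=g-1$ by a theorem of Goldman \cite{Gol}.

Bowditch proposed that in low dimensions it should be enough to test hyperbolicity on \emph{simple} curves \cite[Questions B and C]{Bow}. In particular, he asked whether a representation into $\PSL_2(\R)$ that sends every simple closed curve to a hyperbolic element must be Fuchsian, that is, have extremal Euler number. For work on these questions and on the related ergodicity conjecture of Goldman, see \cite{MW}, \cite{Lin}, \cite{TZZ}.

Following Minsky's theory of primitive stability \cite{Min}, Tholozan and Wang \cite{TW} call a representation \emph{simple Anosov} if parallel transport is uniformly hyperbolic along the simple closed geodesics. They constructed simple Anosov representations into $\SL_{2d}(\C)$, $d\ge2$, that are not Anosov, and Remfort-Aurat \cite{RA} did the same in $\mathrm{PU}(2,1)$. Their examples lie on or near the boundary of the Anosov locus, so they have the same characteristic classes as Anosov representations. This leaves the topological part of Bowditch's problem undecided in higher rank.

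\begin{question}
Which Toledo invariants are attained by simple Anosov representations into $\Sp(2n,\R)$? Can every such representation be deformed to an Anosov one?
\end{question}

We have not seen the question stated in this form in print. We answer it for all $n$ and $g$. Our results do not decide Bowditch's question for $\PSL_2(\C)$, which to our knowledge remains open for closed surfaces.

\subsection*{Results on the Toledo invariant.}
The main theorem says that in higher rank there is no restriction at all.

\begin{thm}\label{thm:main}
Let $n\ge2$. For every integer $t$ with $|t|\le n(g-1)$, the simple Anosov representations $\rho:\Gamma\to\Sp(2n,\R)$ with $\tau(\rho)=t$ form a nonempty open set.
\end{thm}

In fact our examples are uniformly hyperbolic along all curves that fail to fill $S$, and along all curves with at most $k$ self-crossings, where $k$ can be prescribed (Theorem \ref{thm:strong}). This contrasts with the known situation for Anosov representations.

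\begin{thm}[see \cite{BILW}, \cite{BBHIW}]\label{thm:quantized}
The Toledo invariants of Anosov representations $\Gamma\to\Sp(2n,\R)$ are the $n+1$ numbers $(n-2j)(g-1)$, where $0\le j\le n$.
\end{thm}

Comparing the two statements gives:

\begin{cor}\label{cor:components}
For $n\ge2$, at least $n(2g-3)$ connected components of $\Hom(\Gamma,\Sp(2n,\R))$ contain simple Anosov representations but no Anosov representation. Every component of $\Hom(\Gamma,\Sp(4,\R))$ contains simple Anosov representations.
\end{cor}

If $n$ is allowed to grow, the restriction in Theorem \ref{thm:quantized} is not detected by anything smaller than the whole geodesic flow. With the terminology of \S\ref{sec:subflows}, we prove:

\begin{thm}\label{thm:general}
Let $K$ be a proper subflow of $T^1S$. There is $n_0$ such that for all $n\ge n_0$ and all integers $t$ with $|t|\le n(g-1)$, some $K$-Anosov representation $\Gamma\to\Sp(2n,\R)$ has Toledo invariant $t$.
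\end{thm}

\subsection*{Methods.}
The proof combines two constructions. The first is induction from a finite cover $S'\to S$, an idea we take from Tholozan and Wang \cite{TW}. They induce a discrete faithful representation of $\pi_1S'$ with a parabolic element that simple geodesics of $S$ cannot follow, in the spirit of Minsky's blocking curves \cite{Min}.

The second is the interplay between twisting and bending. A representation into $\SL_2(\R)$ with non-extremal Euler number can be pictured as a hyperbolic surface that has been folded, or bent by the angle $\pi$, along some curves \cite{GKW}. A geodesic that crosses a fold at a right angle may double back, but one that crosses at a small angle hardly notices the fold. A long twist makes the crossing angles small, provided the geodesics in question did not already wind many times around the folding curves.

This suggests that \emph{any} non-elementary representation of $\pi_1S'$ can be induced, once its marking has been changed suitably. We prove this using the pants decompositions of Gallo, Kapovich and Marden \cite{GKM}.

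\subsection*{Rank one.}
The hypothesis $n\ge2$ in Theorem \ref{thm:main} is necessary.

\begin{thm}\label{thm:rankone}
Every simple Anosov representation $\Gamma\to\SL_2(\R)$ is Fuchsian.
\end{thm}

This is a weak form of Bowditch's real question, and we make no claim of novelty for it. We include a short proof so that the answer to the Question is complete.

\subsection*{Organization of the paper.}\mbox{}

\smallskip\noindent\textbf{\S\ref{sec:subflows}} introduces subflows and the Anosov condition along them, recalls the proof of Theorem \ref{thm:quantized}, and states the main technical result (Theorem \ref{thm:remark}).

\smallskip\noindent\textbf{\S\ref{sec:twisting}} describes the effect of Dehn twists on a subflow.

\smallskip\noindent\textbf{\S\ref{sec:proof}} contains the proofs of Theorems \ref{thm:remark} and \ref{thm:main}.

\smallskip\noindent\textbf{\S\ref{sec:applications}} derives Corollary \ref{cor:components} and Theorem \ref{thm:general}, and gives examples with infinite kernel.

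\smallskip\noindent\textbf{\S\ref{sec:rankone}} treats the case $n=1$.

\section{Subflows and Anosov representations}\label{sec:subflows}

We first fix terminology. Everything in this section applies to any closed hyperbolic surface, and it will be used for finite covers of $S$ as well.

\subsection*{Subflows.}
A \emph{subflow} is a closed set $K\subset T^1S$ that is invariant under the geodesic flow and under $v\mapsto -v$. We say that a geodesic \emph{lies in} $K$ if its unit tangent vectors do, and we call its lifts to $\widetilde S=\H^2$ the \emph{$K$-lines}. A subflow is thus the same thing as a closed $\Gamma$-invariant set of unoriented lines in $\H^2$.

A homeomorphism $\varphi$ of $S$ lifts to a quasi-isometry of $\H^2$, which extends to $\partial\H^2$ and so acts on lines. This gives an action $K\mapsto\varphi K$ of the orientation-preserving mapping class group $\Mod(S)$ on subflows.

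We will use three $\Mod(S)$-invariant examples. A \emph{self-crossing} of a geodesic is an unordered pair of distinct tangent lines to it at one point of $S$.
\begin{enumerate}
\item $\sB$ is the closure of the union of the simple closed geodesics.
\item $\sS_k$ consists of the geodesics with at most $k$ self-crossings.
\item $\sN$ consists of the geodesics that have no transverse intersection with some nonempty geodesic lamination.
\end{enumerate}
The sets $\sS_k$ and $\sN$ are closed, because transverse intersections persist under perturbation and the space of geodesic laminations is compact in the Hausdorff topology. Both contain $\sB$, and $\sN$ contains every closed geodesic that does not fill $S$.

\subsection*{The Anosov condition.}
Write $s_1(h)\ge\dots\ge s_{2n}(h)$ for the singular values of $h\in\Sp(2n,\R)$, so that $s_{n+1}=1/s_n$. Fix $o\in\H^2$ and $D\ge\operatorname{diam}S$.

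A representation $\rho:\Gamma\to\Sp(2n,\R)$ is \emph{$K$-Anosov} if there are $a,b>0$ such that
\begin{equation}\label{eqn:anosov}
\log s_n\bigl(\rho(\gamma^{-1}\gamma')\bigr)\ \ge\ a\,d(\gamma o,\gamma' o)-b
\end{equation}
whenever $\gamma o$ and $\gamma' o$ are within distance $D$ of a common $K$-line. Multiplying a matrix on either side by elements of a finite set changes $\log s_n$ by a bounded amount. Hence the condition does not depend on $o$ or $D$.

By a theorem of Bochi and Gourmelon \cite{BG}, it is equivalent to the existence of a dominated splitting of rank $n$ for the flat bundle over $K$. Dominated splittings are stable under perturbation, so \emph{the $K$-Anosov representations form an open set}. For $K=T^1S$ we recover the Anosov representations (see \cite{KLP}, \cite{BPS}). For $K=\sB$ we obtain the simple Anosov representations, which are called simple $n$-Anosov in \cite{TW}.

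A lift of a homeomorphism $\varphi$ sends the $D$-neighborhood of a line into a uniform neighborhood of the image line. Therefore
\begin{equation}\label{eqn:natural}
\rho\circ\varphi_*\text{ is $K$-Anosov}\iff \rho\text{ is $\varphi K$-Anosov.}
\end{equation}

When $n=1$ the condition has a geometric form. Given $\sigma:\Gamma\to\SL_2(\R)$, choose a smooth $\sigma$-equivariant map $f:\H^2\to\H^2$. It is Lipschitz because $S$ is compact. Since $d(i,hi)=2\log s_1(h)$ in the upper half-plane, $\sigma$ is $K$-Anosov exactly when there are $a,b>0$ with
\begin{equation}\label{eqn:quasi}
d(f(x),f(y))\ge a\,d(x,y)-b\qquad\text{for all $x,y$ on a common $K$-line.}
\end{equation}
This form shows that the condition is also open in $K$.

\begin{lem}\label{lem:thicken}
If $\sigma:\Gamma\to\SL_2(\R)$ is $K$-Anosov, then $K$ has an open neighborhood $U\subset T^1S$ such that $\sigma$ is $K_1$-Anosov for every subflow $K_1\subset U$.
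\end{lem}

\begin{proof}
Let $f$ be $M$-Lipschitz and satisfy \eqref{eqn:quasi}. We use the local-to-global principle for quasigeodesics \cite[Ch.~3]{CDP}. It provides $R,a',b'>0$ such that every $M$-Lipschitz path $u:\R\to\H^2$ with
\[
d(u(s),u(s'))\ge a|s-s'|-b-2M\qquad\text{for }|s-s'|\le R
\]
satisfies $d(u(s),u(s'))\ge a'|s-s'|-b'$ for all $s,s'$.

Let $U$ be the set of vectors whose lifted geodesic stays at distance less than $1$ from some unit speed $K$-line at each time in $[0,R]$. This set is open and contains $K$. If $K_1\subset U$ is a subflow, then the restriction of $f$ to any $K_1$-line satisfies the displayed local inequality, and hence the global one.
\end{proof}

\subsection*{The Toledo invariant.}
We define $\tau(\rho)$ as the first Chern number of the flat bundle of $\rho$, computed with any complex structure compatible with the symplectic form. It is locally constant, additive under direct sums, and invariant under $\Mod(S)$. A Fuchsian representation lifts to $\SL_2(\R)$, and the lift has $\tau=\pm(g-1)$ according to its orientation.

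For convenience we recall why the Anosov condition restricts $\tau$.

\begin{proof}[Proof of Theorem \ref{thm:quantized}]
Let $m$ be the Maslov index of a triple of Lagrangians. It is an alternating invariant cocycle. On pairwise transverse triples it is locally constant, with values in $\{-n,-n+2,\dots,n\}$. For any Lagrangian $W$, the group cocycle $m(h_0W,h_1W,h_2W)$ represents four times the first Chern class, up to a universal sign (see \cite{LV}, \cite{Tur}).

An Anosov representation has a continuous equivariant map $\xi$ from $\partial\H^2$ to the space of Lagrangians, which sends distinct points to transverse subspaces \cite{GuW}. The space of positively oriented triples in $\partial\H^2$ is connected. So $\xi^*m$ is $n-2j$ times the orientation cocycle of the circle, for some $j$. Taking $W$ in the image of $\xi$ and comparing with the Fuchsian case gives $\tau(\rho)=\pm(n-2j)(g-1)$.

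Direct sums of Fuchsian representations of both orientations attain all these values.
\end{proof}

\subsection*{Changing the marking.}
The following result is the technical core of the paper. It makes no assumption on the Euler number, kernel, or discreteness of the representation.

\begin{thm}\label{thm:remark}
Let $K\subset T^1S$ be a subflow, and suppose that some simple closed geodesic does not lie in $K$. Then for every non-elementary representation $\sigma:\Gamma\to\SL_2(\R)$ there is $\varphi\in\Mod(S)$ such that $\sigma\circ\varphi_*$ is $K$-Anosov.
\end{thm}

Its proof starts from the following theorem.

\begin{thm}[{Gallo--Kapovich--Marden \cite[Part A]{GKM}}]\label{thm:gkm}
If $\sigma:\Gamma\to\PSL_2(\C)$ is non-elementary, then $S$ has a pants decomposition such that $\sigma$ maps the fundamental group of each pair of pants isomorphically onto a Schottky group.
\end{thm}

\section{Twisting}\label{sec:twisting}

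In this section we show that high powers of a multitwist push a subflow toward the geodesics that do not cross the twisting curves. The underlying estimate is a coarse version of the familiar effect of an earthquake on crossing angles (compare \cite{Ker83}).

Let $P$ be a union of disjoint simple closed geodesics on $S$, and let $\widetilde P\subset\H^2$ be its preimage. Let $T_P$ be the product of the left Dehn twists about the components of $P$, and let $\ell_P$ be the length of the shortest component. We write $K_P$ for the subflow of geodesics that have no transverse intersection with $P$.

\subsection*{Twisting numbers.}
Let $A$ be a line of $\widetilde P$, and let $L$ be a line crossing $A$. Define $\tw_A(L)\ge0$ to be the distance between the orthogonal projections to $A$ of the two endpoints of $L$.

In the upper half-plane, take $A$ to be the imaginary axis and let $L$ have endpoints $-e^{r}$ and $e^{r'}$. Then $\tw_A(L)=|r-r'|$, and the crossing angle $\theta$ satisfies
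\begin{equation}\label{eqn:angle}
|\cos\theta|=\frac{|e^{r}-e^{r'}|}{e^{r}+e^{r'}}=\tanh\frac{\tw_A(L)}{2}.
\end{equation}

\begin{lem}\label{lem:bounded}
Suppose that no component of $P$ lies in the subflow $K$. Then $\tw_A(L)$ is bounded, uniformly over lines $A$ of $\widetilde P$ and $K$-lines $L$ crossing $A$.
\end{lem}

\begin{proof}
There are finitely many orbits of lines in $\widetilde P$, so we may fix $A$. Suppose that $\tw_A(L_j)\to\infty$ for some $K$-lines $L_j$. After translating by the stabilizer of $A$, we may assume that the points $L_j\cap A$ stay in a compact segment. By \eqref{eqn:angle}, the lines $L_j$ converge to $A$. Since $K$ is closed, $A$ is a $K$-line, contrary to the hypothesis.
\end{proof}

\subsection*{The effect of a multitwist.}
Each application of $T_P$ adds a definite amount of twisting, and the error does not accumulate.

\begin{lem}\label{lem:twist}
There is $C>0$, depending only on $S$ and $P$, with the following property. For every $N\ge0$ and every line $A$ of $\widetilde P$, some lift $h$ of $T_P^N$ fixes the endpoints of $A$ and satisfies
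\[
\tw_A(hL)\ \ge\ N\ell_P-\tw_A(L)-C
\]
for all lines $L$ crossing $A$.
\end{lem}

\begin{proof}
Represent $T_P$ by a homeomorphism supported in disjoint thin collars of the components of $P$. Let $Q_1$ and $Q_2$ be the two components of $\H^2-\widetilde P$ adjacent to $A$. Let $h_i$ be the lift of $T_P^N$ that is the identity on the part of $Q_i$ outside the collars. Then
\[
h_1=\alpha^{\pm N}h_2,
\]
where $\alpha$ generates the stabilizer of $A$. We take $h=h_1$.

The boundary map of $h_i$ fixes every ideal point of $Q_i$, so it preserves each complementary interval of the set of these points. Let $x$ be a point of $\partial\H^2$ on the $Q_i$ side of $A$. Then either $h_i(x)=x$, or both $x$ and $h_i(x)$ lie in the interval cut off by a boundary line $B\ne A$ of $Q_i$.

Distinct lines of $\widetilde P$ are a definite distance apart. Hence the projection of such an interval to $A$ has length at most a constant $C_1$. In both cases the projections of $x$ and $h_i(x)$ are within $C_1$ of each other, for every $N$.

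Now let $x_1,x_2$ be the endpoints of $L$, with $x_i$ on the $Q_i$ side. The endpoints of $hL$ are $h_1(x_1)$ and $\alpha^{\pm N}h_2(x_2)$. Since $\alpha^{\pm N}$ translates $A$ by at least $N\ell_P$, the inequality holds with $C=2C_1$.
\end{proof}

\begin{thm}\label{thm:attract}
Suppose that no component of $P$ lies in the subflow $K$, and let $U$ be an open neighborhood of $K_P$ in $T^1S$. Then $T_P^NK\subset U$ for all sufficiently large $N$.
\end{thm}

\begin{proof}
Consider a $T_P^NK$-line that crosses a line $A$ of $\widetilde P$. It has the form $hL$, where $h$ is the lift from Lemma \ref{lem:twist} and $L$ is a $K$-line crossing $A$. By Lemmas \ref{lem:bounded} and \ref{lem:twist}, we have $\tw_A(hL)\ge N\ell_P-C'$, with $C'$ independent of $N$, $A$ and $L$. By \eqref{eqn:angle}, the acute angles at which geodesics of $T_P^NK$ cross $P$ therefore tend to zero uniformly.

If the conclusion fails, there are $N_j\to\infty$ and vectors $v_j\in T_P^{N_j}K-U$. A subsequence converges to a vector $v\notin K_P$. The geodesic of $v$ crosses $P$ at some positive angle, so the geodesics of the $v_j$ cross $P$ at angles bounded away from zero. This is a contradiction.
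\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We can now change the marking of an arbitrary non-elementary representation.

\begin{proof}[Proof of Theorem \ref{thm:remark}]
Let $P$ be the geodesic pants decomposition given by Theorem \ref{thm:gkm}, and let $f$ be a smooth $\sigma$-equivariant map.

The fundamental group of each pair of pants acts cocompactly on the closure of a component of $\H^2-\widetilde P$. The representation $\sigma$ maps this group isomorphically to a convex cocompact group, so $f$ is a quasi-isometric embedding on that closure. There are finitely many orbits of components, so the constants are uniform. Every $K_P$-line is contained in one of these closures. Thus $\sigma$ is $K_P$-Anosov. Let $U$ be the neighborhood of $K_P$ provided by Lemma \ref{lem:thicken}.

Next we move $P$ off $K$. Let $c$ be a simple closed geodesic that does not lie in $K$. If $\psi_0$ is a high power of a pseudo-Anosov mapping class, then every component of $\psi_0P$ crosses $c$ \cite{FLP}.

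Apply Lemmas \ref{lem:bounded} and \ref{lem:twist} to the curve $c$. The first says that $K$-lines have bounded twisting about the lifts of $c$. The second says that each component of $T_c^m\psi_0P$ has a lift whose twisting about a lift of $c$ tends to infinity with $m$. So if $\psi=T_c^m\psi_0$ with $m$ large, no component of $\psi P$ lies in $K$. Equivalently, no component of $P$ lies in $\psi^{-1}K$.

By Theorem \ref{thm:attract}, the mapping class $\varphi=T_P^N\psi^{-1}$ satisfies $\varphi K\subset U$ for large $N$. Hence $\sigma$ is $\varphi K$-Anosov, and $\sigma\circ\varphi_*$ is $K$-Anosov by \eqref{eqn:natural}.
\end{proof}

Theorem \ref{thm:remark} does not apply to $\sB$ itself, so we pass to a cover. Let $p:S'\to S$ be a connected cover of degree $n$, corresponding to a subgroup $\Gamma'\subset\Gamma$. Its genus $g'$ satisfies
\begin{equation}\label{eqn:genus}
g'-1=n(g-1).
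\end{equation}
For a subflow $K\subset T^1S$, let $K'\subset T^1S'$ be its preimage. The $K'$-lines are exactly the $K$-lines.

Write $\Gamma=\Gamma'r_1\sqcup\dots\sqcup\Gamma'r_n$. Given $\sigma:\Gamma'\to\SL_2(\R)$, the induced representation $\Ind\sigma$ sends $\gamma$ to an $n\times n$ array of $2\times2$ blocks. The $(i,j)$ block is $\sigma(r_i\gamma r_j^{-1})$ if $r_i\gamma r_j^{-1}\in\Gamma'$, and is zero otherwise. Each row and each column has exactly one nonzero block. So $\Ind\sigma$ preserves the sum of the area forms on $(\R^2)^n$, and takes values in $\Sp(2n,\R)$.

The second assertion of the next lemma is a version of the induction principle of \cite{TW}.

\begin{lem}\label{lem:induce}
We have $\tau(\Ind\sigma)=\tau(\sigma)$. If $\sigma$ is $K'$-Anosov, then $\Ind\sigma$ is $K$-Anosov.
\end{lem}

\begin{proof}
Regard the flat bundle of $\sigma$ as a complex line bundle $E$, and choose a unitary connection on it. The flat bundle of $\Ind\sigma$ is $p_*E$, which is locally the direct sum of $E$ over the sheets of $p$. The trace of the curvature of $p_*E$ therefore has the same integral over $S$ as the curvature of $E$ has over $S'$. This proves the first assertion.

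For the second, note that the singular values of $\Ind\sigma(\gamma)$ are those of its nonzero blocks. Each block has one singular value $\ge1$ and one $\le1$. Thus
\begin{equation}\label{eqn:blocks}
s_n(\Ind\sigma(\gamma))=\min\bigl\{s_1(\sigma(r_i\gamma r_j^{-1})) : r_i\gamma r_j^{-1}\in\Gamma'\bigr\}.
\end{equation}

By $\Gamma$-invariance, it suffices to verify \eqref{eqn:anosov} when $o$ and $\gamma o$ are within $D$ of a $K$-line $L$. Let $R=\max_i d(o,r_io)$, and suppose that $\eta=r_i\gamma r_j^{-1}\in\Gamma'$. Then $o$ and $\eta o$ are within $D+R$ of the $K'$-line $r_iL$, and $d(o,\eta o)\ge d(o,\gamma o)-2R$. Since $\sigma$ is $K'$-Anosov, there are uniform constants $a,b>0$ with
\[
\log s_1(\sigma(\eta))\ge a\bigl(d(o,\gamma o)-2R\bigr)-b.
\]
The assertion now follows from \eqref{eqn:blocks}.
\end{proof}

It remains to find a simple curve on $S'$ whose projection is far from simple.

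\begin{lem}\label{lem:curve}
Let $n\ge2$ and $k\ge0$, and put $K=\sN\cup\sS_k$. Let $S'$ be the cyclic cover of degree $n$ dual to a nonseparating simple closed geodesic of $S$. Then some simple closed geodesic of $S'$ does not lie in $K'$.
\end{lem}

\begin{proof}
Let $\iota$ generate the deck group. It cyclically permutes the $n$ lifts of the given geodesic, so it acts nontrivially on the space $\PML(S')$ of projective measured laminations. The stable laminations of pseudo-Anosov mapping classes are dense in $\PML(S')$. Hence one of them, say $\nu$, has a projective class that is not fixed by $\iota$. Normalize $\nu$ to have length one.

The lamination $\nu$ is filling and uniquely ergodic, so it has positive intersection number with every measured lamination other than its own multiples \cite{FLP}. The preimage $p^*\mu$ of a measured lamination on $S$ is $\iota$-invariant. Consequently
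\[
i(\nu,\iota\nu)>0,\qquad\text{and}\qquad i(\nu,p^*\mu)>0\ \text{ for all nonzero }\mu\in\ML(S).
\]

Choose simple closed geodesics $c_j\subset S'$ with $c_j/\ell(c_j)\to\nu$. Their lengths $\ell(c_j)$ tend to infinity. The intersection number is continuous, and the laminations of length one form a compact subset of $\ML(S)$. So for large $j$ the curve $c=c_j$ satisfies
\[
i(c,\iota c)>nk,\qquad\text{and}\qquad i(c,p^*\mu)>0\ \text{ for all nonzero }\mu\in\ML(S).
\]

Each point of $c\cap\iota c$ projects to a point where $p(c)$ crosses itself, and $p$ is $n$-to-one. Hence $p(c)$ does not lie in $\sS_k$. Every nonempty geodesic lamination of $S$ contains the support of a nonzero measured lamination, so $p(c)$ crosses every such lamination. Hence $p(c)$ does not lie in $\sN$ either.
\end{proof}

We now prove a stronger form of the main theorem.

\begin{thm}\label{thm:strong}
Let $n\ge2$, $k\ge0$, and let $t$ be an integer with $|t|\le n(g-1)$. There is an $(\sN\cup\sS_k)$-Anosov representation $\rho:\Gamma\to\Sp(2n,\R)$ with $\tau(\rho)=t$.
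\end{thm}

\begin{proof}
Let $K$ and $S'$ be as in Lemma \ref{lem:curve}. We first choose a non-elementary representation $\sigma:\Gamma'\to\SL_2(\R)$ with $\tau(\sigma)=t$.

If $t\ne0$, then $2\le|t|+1\le g'$ by \eqref{eqn:genus}. Collapsing handles gives a map of degree one from $S'$ to a surface of genus $|t|+1$. Let $\sigma$ be the pullback of a Fuchsian representation of that surface, lifted to $\SL_2(\R)$ and oriented so that $\tau(\sigma)=t$.

If $t=0$, let $\sigma$ be a surjection from $\Gamma'$ to a free group of rank two, followed by a Schottky representation. Its flat bundle is pulled back from a graph, so $\tau(\sigma)=0$.

By Lemma \ref{lem:curve}, Theorem \ref{thm:remark} applies to $S'$ and $K'$. It gives $\varphi\in\Mod(S')$ such that $\sigma\circ\varphi_*$ is $K'$-Anosov. By Lemma \ref{lem:induce}, the representation $\rho=\Ind(\sigma\circ\varphi_*)$ is $K$-Anosov and has Toledo invariant $t$.
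\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\sB\subset\sN$, the representation of Theorem \ref{thm:strong} is simple Anosov. The simple Anosov condition is open, and $\tau$ is locally constant.
\end{proof}

\section{Applications}\label{sec:applications}

Here we deduce the remaining higher rank statements of the introduction, and show how far our examples are from being Anosov.

\subsection*{Components.}
We begin by counting.

\begin{proof}[Proof of Corollary \ref{cor:components}]
By Theorem \ref{thm:main}, simple Anosov representations attain $2n(g-1)+1$ values of $\tau$. By Theorem \ref{thm:quantized}, Anosov representations attain $n+1$ of them. The remaining $n(2g-3)$ values occur on distinct components, none of which contains an Anosov representation.

For $n=2$, the level sets of $\tau$ with $|\tau|<2g-2$ are connected \cite{Got}, \cite{GPM}. The components with $|\tau|=2g-2$ consist entirely of Anosov representations \cite{BILW}. This gives the second statement.
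\end{proof}

\begin{remark}
These components may contain representations that are Anosov with respect to other parabolic subgroups. For example, every non-Fuchsian $\sigma:\Gamma\to\SL_2(\R)$ is strictly dominated by a Fuchsian representation \cite{GKW}, and the direct sum of the two is Anosov with respect to the stabilizer of a line.
\end{remark}

\subsection*{Subsurfaces and kernels.}
Our examples are well behaved on every proper subsurface, but they are not faithful.

\begin{cor}\label{cor:kernel}
Let $n\ge2$ and $|t|<n(g-1)$. There is a simple Anosov representation $\rho:\Gamma\to\Sp(2n,\R)$ with $\tau(\rho)=t$ such that:
\begin{enumerate}
\item for every component $Y$ of the complement of a simple closed geodesic, the restriction of $\rho$ to $\pi_1Y$ is Anosov;
\item $\rho$ has discrete image and infinite kernel;
\item no representation near $\rho$ is Anosov with respect to any proper parabolic subgroup.
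\end{enumerate}
\end{cor}

\begin{proof}
Take $\rho=\Ind\sigma'$, where $\sigma'=\sigma\circ\varphi_*$ is the representation in the proof of Theorem \ref{thm:strong}.

(1) The group $\pi_1Y$ is convex cocompact. So any two points of its orbit of $o$ are within a uniform distance of a line with both endpoints in its limit set. Such a line does not cross the lifts of $\partial Y$, and is therefore an $\sN$-line. Thus \eqref{eqn:anosov} holds for all $\gamma,\gamma'\in\pi_1Y$. This inequality characterizes Anosov representations \cite{KLP}, \cite{BPS}.

(2) The subgroup $\Gamma'$ is normal, so $\rho(\Gamma')$ is block diagonal and is contained in the discrete group $\sigma(\Gamma')^n$. It has finite index in $\rho(\Gamma)$, which is therefore discrete.

The kernel of $\rho$ contains $\bigcap_j r_j^{-1}(\ker\sigma')r_j$. Since $|t|<g'-1$, each of these subgroups is a nontrivial normal subgroup of $\Gamma'$. Two such subgroups cannot commute, because they are not cyclic and centralizers of nontrivial elements are cyclic. So they intersect nontrivially. By induction $\ker\rho$ is nontrivial, and it is infinite because $\Gamma$ is torsion free.

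(3) Anosov representations of $\Gamma$, of any type, are discrete and faithful \cite{GuW}. The discrete faithful representations form a closed set \cite{GoM}, which does not contain $\rho$.
\end{proof}

\subsection*{Arbitrary subflows.}
Lemma \ref{lem:curve} was the only step that used a special property of $K$. If we give up control of the degree of the cover, it can be replaced by a theorem of Scott.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Closed geodesics are dense in $T^1S$, so one of them does not lie in $K$. By \cite{Sco}, it lifts to a simple closed geodesic in a finite cover $S'$, of some degree $n_0$. The proof of Theorem \ref{thm:strong}, applied to this cover, gives the result for $n=n_0$.

We continue by induction on $n$. For symplectic matrices $h_1$ and $h_2$ of sizes $2n$ and $2$, we have
\[
s_{n+1}(h_1\oplus h_2)=\min\{s_n(h_1),s_1(h_2)\}.
\]
So the direct sum of a $K$-Anosov representation and a Fuchsian one is $K$-Anosov. This operation changes $\tau$ by $\pm(g-1)$, with a sign that we may choose. Every integer of absolute value at most $(n+1)(g-1)$ arises in this way from one of absolute value at most $n(g-1)$.
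\end{proof}

\section{Harmonic maps and rank one}\label{sec:rankone}

Finally we explain why nothing similar happens when $n=1$. The argument combines two standard tools. One is properness of the energy on Teichm\"uller space $\T(S)$, in the manner of Schoen--Yau \cite{SY} and Goldman--Wentworth \cite{GoW}. The other is the deformation of a branched structure by moving a branch point \cite{Tan}.

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
Let $\sigma:\Gamma\to\SL_2(\R)$ be simple Anosov. Write $\ell(\gamma)$ for the length of $\gamma$ on $S$, and $\ell_\sigma(\gamma)$ for the translation length of $\sigma(\gamma)$. By \eqref{eqn:quasi},
\begin{equation}\label{eqn:displace}
\ell_\sigma(\gamma)\ge a\,\ell(\gamma)\qquad\text{for all simple closed geodesics }\gamma.
\end{equation}

In particular $\sigma$ is non-elementary. Indeed, if it fixed a point of $\H^2\cup\partial\H^2$, then separating curves would have $\ell_\sigma=0$. If it preserved a pair of ideal points without fixing them, then some standard generator would exchange them and be elliptic.

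For each $X\in\T(S)$ there is therefore a unique $\sigma$-equivariant harmonic map $f_X:\widetilde X\to\H^2$ \cite{Don}, \cite{Cor}. Its energy $E(X)=\frac12\int_X|df_X|^2$ is a smooth function of $X$, and $f_X$ is weakly conformal at critical points of $E$ (see \cite{GoW}).

\smallskip\noindent\emph{The energy is proper.}
Consider the conformal metric on $X$ whose length element is $|df_X|$. It has area $2E(X)$, and every curve homotopic to $\gamma$ has length at least $\ell_\sigma(\gamma)$ in it. Hence the extremal length of $\gamma$ satisfies
\[
\operatorname{Ext}_X(\gamma)\ge \frac{\ell_\sigma(\gamma)^2}{2E(X)}.
\]
On the fixed surface $S$ we have $\operatorname{Ext}_S(\gamma)\le C\ell(\gamma)^2$ for all simple $\gamma$, by continuity and homogeneity on $\ML(S)$. Kerckhoff's formula for the Teichm\"uller distance \cite{Ker80} and \eqref{eqn:displace} now give
\[
e^{2d_\T(S,X)}=\sup_\gamma\frac{\operatorname{Ext}_S(\gamma)}{\operatorname{Ext}_X(\gamma)}\le\frac{2C}{a^2}\,E(X).
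\]
So the set $\mathcal M\subset\T(S)$ on which $E$ attains its minimum is nonempty and compact.

\smallskip\noindent\emph{The minimizers are holomorphic.}
For $X\in\mathcal M$ the map $f_X$ is nonconstant, harmonic and weakly conformal, so it is holomorphic or antiholomorphic. The signed area $\int_Sf^*dA$ is the same for all equivariant maps $f$, and is therefore nonzero. After conjugating $\sigma$ by a reflection we may assume that it is positive.

The signed area is a lower bound for the energy, and it is attained exactly by holomorphic maps. Thus $\mathcal M$ is precisely the set of $X$ that admit an equivariant holomorphic map $\widetilde X\to\H^2$.

\smallskip\noindent\emph{Some minimizer is unbranched.}
Embed $\T(S)$ holomorphically in $\C^{3g-3}$, and choose $X\in\mathcal M$ of maximal Euclidean norm. Suppose that $f_X$ has a branch point. In suitable local coordinates $f_X(z)=z^m$ there, with $m\ge2$.

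For small $u\in\C$, the function $(z^m-uz)^{1/m}$ has a univalent branch close to the identity on a fixed annulus around $0$. Use it to reglue a disk around the branch point, and replace $f_X$ by $z^m-uz$ on the new disk, equivariantly. This produces a holomorphic family of marked Riemann surfaces $X_u$, with $X_0=X$, each carrying an equivariant holomorphic map $f_u$.

So $X_u\in\mathcal M$, and the maximum principle shows that $X_u=X$ for all small $u$. By uniqueness of harmonic maps, $f_u$ has the same critical values as $f_X$, and these form a countable set. But $z^m-uz$ has a critical value of modulus $(m-1)|u/m|^{m/(m-1)}$, which takes uncountably many values as $u$ varies. This is a contradiction.

Hence $f_X$ is a local diffeomorphism. It pulls back the metric of $\H^2$ to a hyperbolic metric on the closed surface $S$ with holonomy $\sigma$, so $\sigma$ is Fuchsian.
\end{proof}

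\end{document}
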